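\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathsf H}
\newcommand{\sr}{\mathsf r}
\newcommand{\se}{\mathsf e}
\newcommand{\sW}{\mathsf W}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tr}{{\rm tr}}
\newcommand{\per}{{\rm per}}
\newcommand{\st}{{\rm st}}
\newcommand{\Var}{\operatorname{Var}}
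\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Law of large numbers for a forced unpinned chain]{Law of large numbers for the heat flow in a periodically forced, unpinned thermostatted chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an unpinned harmonic chain of $n+1$ atoms whose momenta change sign at random times. One end touches a Langevin thermostat and the other is driven by a periodic force. We prove that, in the diffusive scale, the \emph{random} profiles of stretch and energy stay within $O(n^{-1/2})$ of the solution of the macroscopic equations, in mean square and in a weak norm. The estimate holds for every initial configuration of energy $O(n)$, it is uniform in time, and its exponent is optimal. The hydrodynamic limit previously known for this system concerns expected profiles, and assumes an entropy bound and a decorrelation of the initial stretches. We show that the first hypothesis can be dropped, and that the second is necessary and sufficient for that statement.
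\end{abstract}

\maketitle

\section{Introduction}

A force can raise the energy of a body in two ways. It can deform the body, and then its work is stored for a while as \emph{mechanical energy}. It can also shake the body, and then the work becomes \emph{heat}. Macroscopic physics describes both effects by deterministic equations, which are meant to hold for a single sample, whatever its microscopic state. We prove such a statement for a microscopic model in which both effects are present.

The model is that of Komorowski, Olla and Simon \cite{KOS24}. It is an unpinned harmonic chain in which each velocity is reversed at rate $\ga$. The first atom is coupled to a thermostat at temperature $T_-$. The last one feels a constant tension $\bar F$ and a periodic force of amplitude $n^{-1/2}$. Volume and energy are conserved in the bulk, and their macroscopic densities solve
\begin{equation}\label{pde}
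\partial_t\sr=\frac1{2\ga}\partial_{uu}\sr,\qquad
\partial_t\se=\frac1{4\ga}\partial_{uu}\Big(\se+\frac12\sr^2\Big),\qquad u\in(0,1),
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
\begin{gathered}
\sr(t,0)=0,\qquad \sr(t,1)=\bar F,\qquad \se(t,0)=T_-,\\
\partial_u\se(t,1)=\bar F\,\partial_u\sr(t,1)+4\ga\mathbb W^Q .
\end{gathered}
\end{equation}
The constant $\mathbb W^Q$, given in \eqref{WQ}, is the rate at which the oscillating force produces heat.

In \cite{KOS24} these equations are derived for the \emph{expected} profiles, on bounded time intervals and without a rate. The initial law is required to have a smooth density with relative entropy $O(n)$, and to satisfy the decorrelation condition \eqref{dec} below. Whether this last condition is needed is left open there.

Our main result, Theorem \ref{th-e}, concerns the random energy profile itself. Start the chain from an arbitrary configuration with energy $O(n)$, and start \eqref{pde} from the empirical profiles of that configuration. Then the two evolutions stay at distance $O(n^{-1/2})$ at all times. The initial energy may, for instance, sit on one atom or in one normal mode. We deduce the hydrodynamic limit in probability as soon as it holds at time zero, and a hydrostatic limit for the periodic steady state. We also show that the conclusion of \cite{KOS24} for the expected energy holds if and only if \eqref{dec} does.

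\medskip

Limits of expected profiles for the velocity-flip chain were obtained in \cite{KOS18} on the torus, in \cite{KOS21} with two thermostats, and in \cite{KLO1,KLO2} for the pinned chain with periodic forcing; see \cite{KLOS} for a review. Laws of large numbers are harder, because the entropy gives no control of the square of the local energy. The three results we know of are all on the torus and give no rate. Bernardin \cite{Be} treated a different conservative noise, at one special intensity. Simon \cite{Si} treated the velocity-flip chain by the relative entropy method. She assumes that the initial law is at entropy distance $o(n)$ from a local Gibbs measure and that all energy moments stay bounded, and verifies the second hypothesis for mixtures of local Gibbs measures. Recently Komorowski, Olla and Simon \cite{KOS26} proved a law of large numbers for the time-integrated energy of the \emph{pinned} chain, assuming a fourth-moment bound on the Fourier modes of the initial data. They mention the unpinned chain as an expected extension.

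The main new ingredient here is Theorem \ref{th-4}. For the chain without force and at $T_-=0$, started from any vector $v$, it states that
\[
\int_0^\infty\E\sum_x\big(p_x^4(t)+r_x^4(t)\big)\dd t\le Cn|v|^4 .
\]
The proof uses an $H^{-1}$-type functional of the energy density, smoothed on a large fixed scale. Its quadratic variation is absorbed by means of the dispersion of the deterministic chain. Functionals of this kind are familiar from duality estimates for parabolic systems \cite{PS} and from interaction Morawetz estimates \cite{CKSTT}. Several other ideas are borrowed. Fluctuation-dissipation relations for such chains go back to \cite{BO,Si}, and conditional Gaussianity given the flips was exploited in \cite{Si}. The dissipation of the Hilbert--Schmidt norm of second moments appears, in Wigner form, in \cite{KOS26}. Our weighted version of it follows the Davies--Gaffney method \cite{Da}. The virial identity of Section \ref{sec:energy} is a variant of one in \cite{KOS24}.

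\medskip

Section \ref{sec:def} contains the model and the results. Section \ref{sec:av} deals with the averages and Section \ref{sec:fd} with some algebraic identities. The moment bounds are proved in Sections \ref{sec:hom} and \ref{sec:full}. They are applied to the stretch and the work in Section \ref{sec:work}, and to the energy in Section \ref{sec:energy}. The remaining statements are proved in Section \ref{sec:cons}. The Appendix collects some elementary tools.

\section{Definition of the dynamics and results}\label{sec:def}

\subsection{Description of the model}
Let $n\ge2$. A configuration consists of stretches $r=(r_1,\dots,r_n)$ and momenta $p=(p_0,\dots,p_n)$, and we set $r_0=r_{n+1}=0$. The energy of atom $x$ is $\mathcal E_x=\frac12(p_x^2+r_x^2)$, and $\mathcal H_n=\sum_{x=0}^n\mathcal E_x$. For $x=1,\dots,n$,
\begin{equation}\label{dyn}
\begin{aligned}
\dd r_x&=(p_x-p_{x-1})\dd t,\\
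\dd p_x&=\big(r_{x+1}-r_x+\delta_{x,n}\cF_n(t)\big)\dd t-2p_x(t-)\dd N_x(\ga t),\\
\dd p_0&=(r_1-2\ga p_0)\dd t+\sqrt{4\ga T_-}\,\dd w .
\end{aligned}
\end{equation}
Here $\ga,T_->0$, the $N_x$ are Poisson processes of rate one and $w$ is a Wiener process, all independent. The force is real and $\theta$-periodic:
\[
\cF_n(t)=\bar F+\frac{\tilde\cF(t)}{\sqrt n},\qquad
\tilde\cF(t)=\sum_\nu\hat\cF_\nu e^{i\nu t},\qquad \sum_\nu|\hat\cF_\nu|<\infty,
\]
where $\bar F\in\R$ and $\nu$ runs over $\frac{2\pi}\theta\mathbb Z\setminus\{0\}$.

For $g\in\R^n$, extended by $g_0=g_{n+1}=0$, let $\nabla g_x=g_{x+1}-g_x$, $0\le x\le n$. For $f\in\R^{n+1}$ let $\nabla^\star f_x=f_x-f_{x-1}$, $1\le x\le n$. Then $\Delta_N=\nabla\nabla^\star$ is the Neumann Laplacian.

We arrange a configuration in one vector $X=(X_a)_{a=0}^{2n}$, with $X_{2x}=p_x$ and $X_{2x-1}=r_x$. We write $\be_a$ for the coordinate vectors, $|\cdot|$ for the Euclidean norm and $|\cdot|_k$ for the $\ell^k$ norm. The Hamiltonian flow is $\dot X=\sH X$, where $\sH$ is the antisymmetric matrix
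\[
(\sH X)_a=X_{a+1}-X_{a-1},\qquad X_{-1}=X_{2n+1}=0 .
\]
Let $\mathsf d_xf$ be the increment of $f$ when $p_x$ changes sign. The generator of \eqref{dyn} is
\begin{equation}\label{gen}
\begin{gathered}
\mathcal G_t=\cL+\cF_n(t)\partial_{p_n}+2\ga T_-\partial_{p_0}^2,\qquad \cL=\mathcal A+\ga\cS,\\
\mathcal A=\sum_a(\sH X)_a\partial_{X_a},\qquad \cS=\sum_{x=1}^n\mathsf d_x-2p_0\partial_{p_0}.
\end{gathered}
\end{equation}
The empirical profiles and the work are the random quantities
\begin{gather*}
\xi_n^r(t,f)=\frac1n\sum_{x=1}^nf\Big(\frac xn\Big)r_x(n^2t),\qquad
\xi_n^e(t,f)=\frac1n\sum_{x=0}^nf\Big(\frac xn\Big)\mathcal E_x(n^2t),\\
W_n(t)=\frac1n\int_0^{n^2t}\cF_n(s)p_n(s)\dd s .
\end{gather*}
Unless stated otherwise, the initial configuration is deterministic, and
\[
\La:=1+\mathcal H_n(0)/n .
\]
We write $\|\cdot\|_k$ for the norm of $L^k(\mathbb P)$, and $\langle\cdot,\cdot\rangle$ for integration over $[0,1]$. The constants $c,C>0$ depend only on $\ga,T_-,\bar F$ and $\tilde\cF$. In particular they do not depend on $n$, on time, or on the initial configuration.

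\subsection{Formulation of results}

\subsubsection{The macroscopic equations}
Let $\sr_0\in L^2[0,1]$ and let $\se_0$ be a finite measure on $[0,1]$. Let $P_t$ be the semigroup of $\frac1{2\ga}\partial_{uu}$ with zero boundary values. The macroscopic stretch is $\sr(t)=\bar Fu+P_t(\sr_0-\bar Fu)$. The macroscopic work is
\begin{equation}\label{W}
\begin{aligned}
\sW(t)&=\frac{\bar F}{2\ga}\int_0^t\partial_u\sr(s,1)\dd s+\mathbb W^Qt\\
&=\bar F\langle\sr(t)-\sr_0,u\rangle+\Big(\frac{\bar F^2}{2\ga}+\mathbb W^Q\Big)t,
\end{aligned}
\end{equation}
where, with the square root of positive real part,
\begin{equation}\label{WQ}
\mathbb W^Q=\sum_{\nu>0}|\hat\cF_\nu|^2\,\nu\,{\rm Re}\sqrt{\frac4{\nu^2-2i\ga\nu}-1}.
\end{equation}
The macroscopic energy is $\se=T+\frac12\sr^2$. The temperature $T$ is the solution, given by Duhamel's formula, of
\[
\partial_tT=\frac1{4\ga}\partial_{uu}T+\frac1{2\ga}(\partial_u\sr)^2,\qquad T(t,0)=T_-,\quad\partial_uT(t,1)=4\ga\mathbb W^Q,
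\]
with initial datum $\se_0-\frac12\sr_0^2$. Thus $\se(t)$ is a bounded function for $t>0$. It solves \eqref{pde}--\eqref{bc} in the weak sense: if $\varphi\in C^2[0,1]$ and $\varphi(0)=\varphi'(1)=0$, then
\begin{equation}\label{weak}
\langle\se(t)-\se_0,\varphi\rangle=\frac1{4\ga}\int_0^t\Big\langle\se(s)+\frac{\sr^2(s)}2,\varphi''\Big\rangle\dd s+\frac{T_-\varphi'(0)}{4\ga}t+\varphi(1)\sW(t).
\end{equation}
Let $\chi_k(u)=\sqrt2\sin((k+\frac12)\pi u)$ and $\mu_k=(k+\frac12)^2\pi^2/4\ga$, $k\ge0$. The $\chi_k$ form an orthonormal basis of $L^2[0,1]$, and \eqref{weak} gives
\begin{multline}\label{duh}
\langle\se(t),\chi_k\rangle=e^{-\mu_kt}\langle\se_0,\chi_k\rangle\\
+\int_0^te^{-\mu_k(t-s)}\Big[\Big(\frac{T_-\chi_k'(0)}{4\ga}-\frac{\mu_k}2\langle\sr^2(s),\chi_k\rangle\Big)\dd s+\chi_k(1)\dd\sW(s)\Big].
\end{multline}

For $f\in\R^n$ let $\iota f$ be the step function equal to $f_x$ on $(\frac{x-1}n,\frac xn]$. We denote by $\sr^{(n)},\se^{(n)},\sW^{(n)}$ the macroscopic quantities that correspond to the \emph{empirical} initial data
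\[
\sr^{(n)}_0=\iota r(0),\qquad \se^{(n)}_0=\xi_n^e(0,\cdot).
\]

\subsubsection{Stretch and work}

\begin{theorem}\label{th-r}
For every $n$, every initial configuration, $t\ge0$ and $f\in C^1[0,1]$,
\begin{equation}\label{res-r}
\big\|\xi_n^r(t,f)-\langle\sr^{(n)}(t),f\rangle\big\|_2\le C\|f\|_{C^1}\sqrt{\La/n}.
\end{equation}
Moreover, for $0\le s\le t\le s+1$,
\begin{equation}\label{res-w}
\big\|W_n(t)-W_n(s)-\sW^{(n)}(t)+\sW^{(n)}(s)\big\|_2\le C\sqrt{\La/n}.
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec:work}.

\subsubsection{The energy functional}
For a finite signed measure $m$ on $[0,1]$ put
\[
\|m\|_*=\sum_{k\ge0}(k+1)^{-6}|\langle m,\chi_k\rangle| .
\]
Integration by parts shows that $|\langle m,\varphi\rangle|\le C\|\varphi\|_{C^6}\|m\|_*$ whenever $\varphi^{(2i)}(0)=\varphi^{(2i+1)}(1)=0$ for $i=0,1,2$.

\begin{theorem}[Limit of the energy]\label{th-e}
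For every $n$ and every initial configuration,
\[
\sup_{t\ge0}\ \E\big\|\xi_n^e(t,\cdot)-\se^{(n)}(t)\big\|_*^2\le\frac{C\La^2}n .
\]
\end{theorem}

The proof is given in Section \ref{sec:energy}. The power of $n$ cannot be improved, even for one time and one test function.

\begin{proposition}\label{pr-opt}
Let $\cF_n\equiv0$ and $t>0$. Then
\[
\liminf_{n\to\infty}\ \sup_{X(0)}\ \frac{\sqrt n}{\La}\big\|\xi_n^e(t,\chi_0)-\langle\se^{(n)}(t),\chi_0\rangle\big\|_2>0 .
\]
\end{proposition}

\begin{remark}
We have not optimized the regularity of the test functions in Theorem \ref{th-e}, and we do not identify the limit law of the fluctuations. For test functions that are merely continuous we prove convergence without a rate.
\end{remark}

\subsubsection{Random initial data and the periodic state}
In the next two statements $X(0)$ is random and independent of the noise. The triple $(\sr,\se,\sW)$ corresponds to deterministic data $\sr_0\in L^2[0,1]$ and $\se_0$, a finite measure.

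\begin{corollary}[Hydrodynamic limit]\label{co-lln}
Suppose that $\xi_n^r(0,f)\to\langle\sr_0,f\rangle$ and $\xi_n^e(0,f)\to\langle\se_0,f\rangle$ in probability for all $f\in C[0,1]$. Then, for all $t>0$ and $f\in C[0,1]$, in probability,
\[
\xi_n^r(t,f)\to\langle\sr(t),f\rangle,\qquad \xi_n^e(t,f)\to\langle\se(t),f\rangle,\qquad W_n(t)\to\sW(t).
\]
\end{corollary}

\begin{theorem}[Expected energy]\label{th-mean}
Suppose that $\E\xi_n^r(0,f)\to\langle\sr_0,f\rangle$ and $\E\xi_n^e(0,f)\to\langle\se_0,f\rangle$ for all $f\in C[0,1]$. The following are equivalent:
\begin{enumerate}
\item[(a)] the decorrelation condition of \cite{KOS24} holds, that is,
\begin{equation}\label{dec}
\lim_{n\to\infty}\frac1{n^3}\sum_{x=1}^n\Var\Big(\sum_{y=1}^xr_y(0)\Big)=0;
\end{equation}
\item[(b)] $\E\xi_n^e(t,f)\to\langle\se(t),f\rangle$ for all $t>0$ and $f\in C[0,1]$;
\item[(c)] $\E\xi_n^e(t,\chi_0)\to\langle\se(t),\chi_0\rangle$ for some $t>0$.
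\end{enumerate}
\end{theorem}

\begin{remark}
The implication (a)$\Rightarrow$(b) contains the energy theorem of \cite{KOS24}, without its entropy hypothesis. That theorem is false without \eqref{dec}. Indeed, let $\nu_{T_-}$ be the law under which the $X_a$ are independent centered Gaussian variables of variance $T_-$. Sample from $\nu_{T_-}$ and add the same fair random sign to all stretches. The resulting law has a smooth density, relative entropy at most $n/2T_-$, zero averages and energy profile $T_-+\frac12$. It violates \eqref{dec}, and therefore (c).
\end{remark}

\begin{corollary}[Hydrostatic limit]\label{co-ss}
For each $n$ there is a unique initial law with finite second moments for which the law of $X(t)$ is $\theta$-periodic. Under this law,
\[
\sup_{t\ge0}\E\big\|\xi_n^e(t,\cdot)-\se_{\rm ss}\big\|_*^2\le\frac Cn,\qquad
\se_{\rm ss}(u)=T_-+4\ga\mathbb W^Qu+\bar F^2\Big(2u-\frac{u^2}2\Big).
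\]
\end{corollary}

The profile $\se_{\rm ss}$ is the stationary solution of \eqref{pde}--\eqref{bc}, computed in \cite{KLOS}. Proposition \ref{pr-opt} and the last three results are proved in Section \ref{sec:cons}.

\section{Evolution of the averages in diffusive scaling}\label{sec:av}

In Sections \ref{sec:av}--\ref{sec:energy} we drop the superscript from $\sr^{(n)},\se^{(n)},\sW^{(n)}$. A \emph{window} is an interval $I=[n^2s,n^2t]$ with $0\le s\le t\le s+1$, and $[f]_I$ is the increment of $f$ over $I$. We put
\begin{equation}\label{hh}
\hh(t)=(1+t)^{-1/2}e^{-ct/n^2},\qquad\text{so that}\quad\int_0^\infty\hh\le Cn,\quad\int_0^t\frac{\hh(t-s)}{\sqrt{1+s}}\dd s\le C,
\end{equation}
where $c$ is small enough for the finitely many estimates in which $\hh$ appears.

Let $\tilde N_x(t)=N_x(\ga t)-\ga t$. Define orthogonal martingales by $\dd m_0=\sqrt{4\ga T_-}\dd w$ and $\dd m_x=-2p_x(t-)\dd\tilde N_x$ for $x\ge1$. Their brackets grow at the rates $4\ga T_-$ and $4\ga p_x^2$. With $AX=-\sH X+2\ga\sum_{x=0}^np_x\be_{2x}$, the dynamics reads
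\begin{equation}\label{sde}
\dd X=\big(-AX+\cF_n(t)\be_{2n}\big)\dd t+\sum_{x=0}^n\be_{2x}\dd m_x .
\end{equation}
Write $\bar X=\E X$ and $X'=X-\bar X$. Then $\bar X=X^\st+X^\per+X^\tr$, where
\begin{gather*}
r_x^\st=\frac{\bar Fx}{n+1},\qquad p_x^\st=\frac{\bar F}{2\ga(n+1)},\qquad
X^\per(t)=\frac1{\sqrt n}\sum_\nu\hat\cF_\nu e^{i\nu t}(A+i\nu)^{-1}\be_{2n},\\
X^\tr(t)=e^{-At}\big(X(0)-X^\st-X^\per(0)\big).
\end{gather*}

\begin{proposition}\label{pr-av}
For all $t\ge0$:
\begin{enumerate}
\item[(i)] $|X^\per(t)|^2\le C/n$, $\ |X^\tr(t)|^2\le Cn\La$ and $|X^\tr(t)|_\infty^2\le Cn\La(1+t)^{-1/2}$;
\item[(ii)] $|p^\tr(t)|^2\le Cn\La/(1+t)$ and $\int_0^\infty(|p^\tr|^2+|\nabla r^\tr|^2)\le Cn\La$;
\item[(iii)] the difference $d(t)=\iota\bar r(n^2t)-\sr(t)$ satisfies
\[
\int_t^{t+1}\|d(s)\|_{L^2}^2\dd s\le\frac{C\La}{n^2},\qquad|\langle d(t),f\rangle|\le C\|f\|_{C^1}\sqrt{\La/n}.
\]
\end{enumerate}
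\end{proposition}

\begin{proof}
We use the Fourier modes of Appendix \ref{app:f}. The first bound in (i) follows from \eqref{res}. Hence $|X^\tr(0)|^2\le Cn\La$, and the second bound holds because $e^{-At}$ is a contraction. By \eqref{mode}--\eqref{sumh}, every row of $e^{-At}$ has squared norm at most $C\hh(t)$, which gives the third.

Let $\alpha_j$ be the norm of the $j$-th mode of $X^\tr(0)$. By \eqref{mode} and \eqref{kb},
\[
|\tilde p_j^\tr(t)|^2+\la_j|\tilde r_j^\tr(t)|^2\le C\big(e^{-ct}+\la_je^{-c\la_jt}\big)\alpha_j^2 .
\]
Summing over $j$ gives (ii).

For (iii), let $s_j(u)=\sqrt2\sin(\pi ju)$ and $\|g\|_{-1}^2=\sum_jj^{-2}\langle g,s_j\rangle^2$. For $f\in\R^n$ let $Jf=(n+1)^{-1/2}\sum_{j\le n}\tilde f_js_j$. This function takes the value $f_x$ at the point $\frac x{n+1}\in[\frac{x-1}n,\frac xn]$. We claim that
\begin{equation}\label{J}
\|Jf-\iota f\|_{L^2}\le\frac1n\|(Jf)'\|_{L^2}\le\frac C{\sqrt n}|\nabla f|,\qquad\|Jf-\iota f\|_{-1}\le\frac Cn\|\iota f\|_{L^2}.
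\end{equation}
The first bound is the Cauchy--Schwarz inequality on each cell, followed by $j^2\le Cn^2\la_j$. For the second, take $g\in H_0^1$ and let $Jv$ be its projection on $s_1,\dots,s_n$. Then $\|g-\iota v\|_{L^2}\le C\|g'\|_{L^2}/n$ and $\langle g,Jf\rangle=\frac n{n+1}\langle\iota v,\iota f\rangle$, and we conclude by duality.

Up to an error of $L^2$ norm $C/n$, which comes from $X^\per$ and from $\iota r^\st-\bar Fu$, the function $d(t)$ equals
\[
(\iota-J)r^\tr(n^2t)+\big[Jr^\tr(n^2t)-P_tJr^\tr(0)\big]+P_t(J-\iota)r^\tr(0).
\]
We have $n^2\la_j=\pi^2j^2(1+O(j/n))$ and $n^2\la_j\ge cj^2$. So, by \eqref{mode} and \eqref{kb}, the $j$-th coefficient of the middle term is at most $Cjn^{-3/2}e^{-cj^2t}\alpha_j$. We also have $\int_0^\infty\|P_tg\|_{L^2}^2\dd t\le C\|g\|_{-1}^2$. Together with \eqref{J} and (ii), this shows that each of the three terms satisfies
\[
\sup_t\|\cdot\|_{-1}^2+\int_0^\infty\|\cdot\|_{L^2}^2\dd t\le C\La/n^2 .
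\]
This proves the first bound in (iii). For the second, write $f=f_1+f_2$ with $f_1=f\cdot\min\{1,nu,n(1-u)\}\in H_0^1$. Then $\|f_1'\|_{L^2}\le C\sqrt n\|f\|_{C^1}$ and $\|f_2\|_{L^2}\le Cn^{-1/2}\|f\|_{C^1}$, while $\|d(t)\|_{-1}\le C\sqrt\La/n$ and $\|d(t)\|_{L^2}\le C\sqrt\La$.
\end{proof}

Since $|\bar p|^2\le2|p^\tr|^2+C/n$, we obtain in particular
\begin{equation}\label{pbar}
|\bar p(t)|^2\le Cn\La,\qquad\int_I|\bar p|^2\le Cn\La\quad\text{for every window }I.
\end{equation}

\section{Fluctuation-dissipation relations}\label{sec:fd}

Write $y\sim x$ if $x,y\in\{0,\dots,n\}$ are neighbors, and let $d_x\in\{1,2\}$ be the number of neighbors of $x$. For $0\le x\le n$ define
\begin{gather*}
\rho_x=\tfrac12(r_x^2+r_{x+1}^2),\qquad E_x=\tfrac12(p_x^2+\rho_x),\qquad\cU_x=p_x^2+r_xr_{x+1},\\
D_x=r_{x+1}-r_x,\qquad\zeta_x=D_x^2-d_xp_x^2,\\
\Psi_x=p_xD_x+\ga p_x^2-\frac1{4\ga}\Big(D_x^2+\frac12\sum_{y\sim x}(p_x-p_y)^2\Big).
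\end{gather*}
For $1\le x\le n$ let $K_x=r_x(p_{x-1}+p_x)$ and $\kappa_x=(p_x-p_{x-1})(r_{x+1}-r_{x-1})$. The \emph{corrected energy} is $\hat E=E+\frac1{4\ga}\nabla K$.

\begin{lemma}
With $c_x=\frac12(\delta_{x,0}+\delta_{x,1})-4\ga^2\delta_{x,0}$, we have for $0\le x\le n$
\begin{align}
\cL\hat E_x&=\tfrac1{4\ga}\Delta_N\cU_x-2\ga p_0^2\delta_{x,0},\label{fd1}\\
\cL\Psi_x&=\zeta_x-\tfrac1{4\ga}\nabla\kappa_x+c_xp_0^2,\label{fd2}\\
\cU_x+\tfrac13\zeta_x&\ge\tfrac23E_x,\label{coer}
\end{align}
and for $0<x<n$
\begin{equation}\label{UE}
\cU_x-E_x=\tfrac12(\rho_x-p_x^2-\zeta_x).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{fd1} follows from $\cL E_x=\frac12\nabla K_x-2\ga p_0^2\delta_{x,0}$ and $\cL K=\nabla^\star\cU-2\ga K$. Identity \eqref{fd2} follows from
\begin{align*}
\cL(p_xD_x+\ga p_x^2)&=\zeta_x+\sum_{y\sim x}p_xp_y-4\ga^2p_0^2\delta_{x,0},\\
\cL\Big(D_x^2+\frac12\sum_{y\sim x}(p_x-p_y)^2\Big)&=\nabla\kappa_x+4\ga\sum_{y\sim x}p_xp_y-2\ga p_0^2(\delta_{x,0}+\delta_{x,1}).
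\end{align*}
Each of these four formulas is checked directly from \eqref{gen}. Next,
\[
\cU_x+\tfrac13\zeta_x=(1-\tfrac13d_x)p_x^2+\tfrac13(r_x^2+r_xr_{x+1}+r_{x+1}^2)\ge\tfrac13(p_x^2+\rho_x).
\]
Finally, \eqref{UE} follows from $D_x^2=2\rho_x-2r_xr_{x+1}$.
\end{proof}

\section{Energy bounds for the homogeneous evolution}\label{sec:hom}

Let $\Phi(t,s)$ be the random matrix that propagates \eqref{dyn} from time $s$ to time $t$ when $\cF_n=0$ and $T_-=0$. It depends on the flips in $(s,t]$. In this section only, $X(t)=\Phi(t,0)v$ with $v\in\R^{2n+1}$. This process has generator $\cL$ and mean $e^{-At}v$. Since $\frac{\dd}{\dd t}|X|^2=-4\ga p_0^2$, almost surely
\begin{equation}\label{contr}
|X(t)|\le|v|,\qquad\int_0^\infty p_0^2(t)\dd t\le|v|^2/4\ga .
\end{equation}

\subsection{Odd moments}
For $k\in\{2,4\}$ and $\ba=(a_1,\dots,a_k)$ let $X_\ba=X_{a_1}\cdots X_{a_k}$. Call $\ba$ \emph{odd} if this monomial has odd total degree in the momenta. We have $\cS X_\ba=-2\mathsf n(\ba)X_\ba$, where $\mathsf n(\ba)$ is the degree in $p_0$ plus the number of $x\ge1$ for which the degree in $p_x$ is odd. Thus $0\le\mathsf n\le4$, and $\mathsf n(\ba)\ge1$ for odd $\ba$. The tensor $M_\ba(t)=\E X_\ba(t)$ solves
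\begin{equation}\label{M}
\dot M=\sH^{(k)}M-2\ga\mathsf nM,
\end{equation}
where $\sH^{(k)}$ is the sum of the actions of $\sH$ on the $k$ indices. Let $M^o$ be the restriction of $M$ to odd indices. A weight $w=(w_a)$ acts on vectors by multiplication, and on tensors by multiplication with $w_{a_1}\cdots w_{a_k}$.

\begin{lemma}\label{lm-odd}
The norm $|M(t)|$ is nonincreasing, and $\int_0^\infty|M^o|^2\le C|v|^{2k}$. If $\ell\ge1$ and $w_a=e^{-|a-z|/\ell}$ for some $z$, then
\[
\int_0^{\ell^2}|wM^o(t)|^2\dd t\le C|wv|^{2k}.
\]
\end{lemma}

\begin{proof}
As $\sH^{(k)}$ is antisymmetric, $\frac{\dd}{\dd t}|M|^2\le-4\ga|M^o|^2$. This gives the first two claims. The symmetric part of $w\sH^{(k)}w^{-1}$ has norm at most $C/\ell$. It changes one index by one, so it exchanges odd and even tensors. Therefore
\[
\frac{\dd}{\dd t}|wM|^2\le\frac C\ell|wM||wM^o|-4\ga|wM^o|^2\le\frac C{\ell^2}|wM|^2-2\ga|wM^o|^2,
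\]
and Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Second moments}

\begin{proposition}\label{pr-2}
For all $t\ge0$ and all $a,b$,
\begin{gather}
\E|X(t)|^k\le Ce^{-ct/n^2}|v|^k\quad(k=2,4),\label{decay}\\
\E\,\Phi_{ba}(t,0)^2\le C\hh(t).\label{hk}
\end{gather}
\end{proposition}

\begin{proof}
Let $t\ge1$ and $I_x=\int_0^t\E\,\cU_x$. For $x\ge1$, summing \eqref{fd1} over the sites $y\ge x$ gives $\cU_x-\cU_{x-1}=-4\ga\cL\sum_{y\ge x}\hat E_y$. Hence, by \eqref{contr},
\[
|I_x-I_{x-1}|\le C|v|^2,\qquad|I_0|\le C|v|^2,\qquad\sum_x|I_x|\le Ct|v|^2 .
\]
The first two bounds give $|I_x|\le Cn|v|^2$. If $t\le n^2$, we compare $I_x$ with the mean of $I_y$ over $\lceil\sqrt t\rceil$ consecutive sites containing $x$, and get $|I_x|\le C\sqrt t|v|^2$. So $|I_x|\le C\min\{n,\sqrt t\}|v|^2$. By \eqref{fd2} and \eqref{coer},
\begin{equation}\label{Ebd}
\tfrac23E_x\le\cU_x+\tfrac13\cL\Psi_x+\tfrac1{12\ga}\nabla\kappa_x-\tfrac13c_xp_0^2 .
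\end{equation}

Summing \eqref{Ebd} over $x$ removes the gradient and yields $\int_0^\infty\E|X|^2\le Cn^2|v|^2$. Since $|X|$ is nonincreasing, $\E|X(C'n^2)|^2\le|v|^2/2$ for a large constant $C'$. The Markov property gives \eqref{decay} for $k=2$, and the case $k=4$ follows from \eqref{contr}.

The form $\kappa_x$ is a combination of at most four odd monomials. So $\int_0^t|\E\kappa_x|\le C\sqrt t|v|^2$ by Lemma \ref{lm-odd}, and \eqref{Ebd} yields
\begin{equation}\label{loc}
\int_0^t\E X_a^2(s)\dd s\le C\sqrt t\,|v|^2,\qquad t\ge1 .
\end{equation}

Let $\mathcal P_tS=\E[\Phi(t,0)S\Phi(t,0)^T]$ be the semigroup of \eqref{M} for $k=2$, and put $S_a(t)=\mathcal P_t(\be_a\otimes\be_a)$. Let $\Theta$ change the sign of the odd entries of a tensor. The adjoint of $\mathcal P_t$ is $\Theta\mathcal P_t\Theta$, so that
\begin{equation}\label{rev}
\E\,\Phi_{ba}(s+t,0)^2=\Theta S_b(s)\cdot S_a(t).
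\end{equation}
In particular $\E\,\Phi_{aa}(2s,0)^2=|S_a(s)|^2-2|S_a^o(s)|^2$. By Lemma \ref{lm-odd} and \eqref{loc},
\[
t|S_a(t)|^2\le\int_0^t|S_a(s)|^2\dd s\le C\sqrt t,\qquad t\ge1 .
\]
Hence $|S_a(t)|\le C(1+t)^{-1/4}$ for all $t$. Applying \eqref{decay} to the columns of $S$ gives $|\mathcal P_tS|\le\E|\Phi(t,0)S|\le Ce^{-ct/n^2}|S|$. As $S_a(t)=\mathcal P_{t/2}S_a(t/2)$, we get $|S_a(t)|^2\le C(1+t)^{-1/2}e^{-ct/n^2}$. Now \eqref{hk} follows from \eqref{rev} with $s=t$.
\end{proof}

\subsection{Dispersion}
The next lemma says that, on average in time, the energy contained in a long block is not carried by a few of its sites. Let
\[
\mathcal N_\ell(X)=\sum_{a,b}e^{-|a-b|/2\ell}X_a^2X_b^2 .
\]

\begin{lemma}\label{lm-disp}
For every $\varepsilon>0$ there is $\ell_0$ such that, for all integers $n\ge\ell\ge\ell_0$,
\[
\int_0^\infty\E|X(t)|_4^4\dd t\le\varepsilon\int_0^\infty\E\,\mathcal N_\ell(X(t))\dd t+C_{\varepsilon,\ell}|v|^4,
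\]
where $C_{\varepsilon,\ell}$ does not depend on $n$ or $v$.
\end{lemma}

\begin{proof}
Fix $\tau\ge1$ and let $\ell\ge\tau^2$. For $z\in\ell\mathbb Z\cap[0,2n]$ put $w_a^z=e^{-|a-z|/\ell}$. Every index lies within distance $\ell$ of some such $z$, and
\begin{equation}\label{wz}
\sum_z|w^zX|^4\le C\mathcal N_\ell(X).
\end{equation}
Let $V(X)=|X|_4^4$ and $V_\tau(X)=\frac1{2\tau}\int_{-\tau}^\tau V(e^{s\sH}X)\dd s$.

\smallskip\noindent\textsc{Step 1 --} We show that, when $n$ is large in terms of $\tau$,
\begin{equation}\label{Vt}
V_\tau\le C\tau^{-1/3}\mathcal N_\ell .
\end{equation}
A solution of $\dot X=\sH X$ extends to a solution on $\mathbb Z$ by the reflections $X_{b-j}=(-1)^{j+1}X_{b+j}$ at $b=-1$ and $b=2n+1$. On $\mathbb Z$ the propagator is given by the Bessel functions $J_j(2s)$. So each entry of $e^{s\sH}$ is a signed sum of $J_j(2s)$ over two residue classes modulo $4n+4$. We use the classical bounds $|J_j(2s)|\le C(1+|s|)^{-1/3}$, uniform in $j$ (see \cite{La}), and $|J_j(2s)|\le|s|^{|j|}/|j|!$. At most two terms have $|j|\le n$. Hence, for $n$ large, all entries of $e^{s\sH}$ are at most $C(1+|s|)^{-1/3}$ in modulus when $|s|\le2\tau$.

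We now apply the usual $TT^*$ argument for Strichartz estimates (see \cite{SK} for lattices). Choose $a(s)$ measurably so that $g_s=e^{-s\sH}\be_{a(s)}$ satisfies $|g_s\cdot X|=|e^{s\sH}X|_\infty$. Then $|g_s\cdot g_{s'}|\le C(1+|s-s'|)^{-1/3}$, and Schur's test gives $\int_{-\tau}^\tau(g_s\cdot X)^2\dd s\le C\tau^{2/3}|X|^2$. Since $V(Y)\le|Y|_\infty^2|Y|^2$, it follows that $V_\tau(X)\le C\tau^{-1/3}|X|^4$.

To localize this bound, note that $w^z\sH(w^z)^{-1}-\sH$ has norm at most $C/\ell$. So $|w^ze^{s\sH}X-e^{s\sH}w^zX|\le C\tau\ell^{-1}|w^zX|$ for $|s|\le\tau$. As $V(Y)\le C\sum_zV(w^zY)$, we obtain
\[
V_\tau(X)\le C\big(\tau^{-1/3}+(\tau/\ell)^4\big)\sum_z|w^zX|^4 .
\]
With \eqref{wz}, this proves \eqref{Vt}.

\smallskip\noindent\textsc{Step 2 --} Define $B=\sum_{b=0}^{2n}B_b$, where
\[
B_b(X)=\frac12\int_{-\tau}^\tau\Big(\frac s\tau-{\rm sgn}\,s\Big)(e^{s\sH}X)_b^4\,\dd s .
\]
Integration by parts gives $\mathcal AB=V-V_\tau$, that is,
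\begin{equation}\label{VB}
V=V_\tau+\cL B-\ga\cS B .
\end{equation}
Reversing all momenta conjugates $e^{s\sH}$ to $e^{-s\sH}$, so it changes the sign of $B_b$. The power series of the exponential gives $|(e^{s\sH})_{ba}|\le C_\tau e^{-2|a-b|}$ for $|s|\le\tau$. Therefore $B_b$ and $\cS B_b$ are combinations of \emph{odd} monomials $X_\ba$, with coefficients at most $C_\tau e^{-2|\ba-b|}$, where $|\ba-b|=\sum_i|a_i-b|$. In particular $|B|+|\cS B|\le C_\tau|X|^4$.

\smallskip\noindent\textsc{Step 3 --} Let $f(t)=\E\,\cS B(X(t))$, and let $M$ be the tensor of fourth moments. If $|b-z|\le\ell$, then $e^{-|\ba-b|}\le Cw^z_{a_1}\cdots w^z_{a_4}$. By the Cauchy--Schwarz inequality in $(b,\ba)$,
\[
|f(t)|\le C_\tau\sum_z\sum_{|b-z|\le\ell}\sum_\ba e^{-|\ba-b|}\big|(w^zM^o(t))_\ba\big|\le C_\tau\sqrt\ell\,\sum_z|w^zM^o(t)| .
\]
Lemma \ref{lm-odd} and \eqref{wz} give $\ell^{-2}\int_0^{\ell^2}|f|\le C_\tau\ell^{-1/2}\mathcal N_\ell(v)$. By the Markov property, for every $t$,
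\[
\Big|\frac1{\ell^2}\int_0^{\ell^2}f(t+s)\dd s\Big|\le\frac{C_\tau}{\sqrt\ell}\,\E\,\mathcal N_\ell(X(t)).
\]
Integrating in $t$, and using $|f|\le C_\tau|v|^4$ on $[0,\ell^2]$, we obtain
\[
\Big|\int_0^\infty f\Big|\le\frac{C_\tau}{\sqrt\ell}\int_0^\infty\E\,\mathcal N_\ell+C_\tau\ell^2|v|^4 .
\]
All integrals converge by \eqref{decay}. Insert this bound, \eqref{Vt} and $\int_0^\infty\E\,\cL B=-B(v)$ into \eqref{VB}. The lemma follows by choosing first $\tau$ and then $\ell_0$ large.
\end{proof}

\subsection{Fourth moments}

\begin{theorem}\label{th-4}
For all $n$ and $v$,
\[
\int_0^\infty\E|\Phi(t,0)v|_4^4\,\dd t\le Cn|v|^4 .
\]
\end{theorem}

\begin{proof}
Let $1\le\ell\le n$. In this proof $c,C$ do not depend on $\ell$. Put $\eta=2\cosh(1/\ell)-2$ and $R=\eta(\eta-\Delta_N)^{-1}$. By \eqref{green},
\begin{equation}\label{R}
\frac c\ell e^{-|x-y|/\ell}\le R_{xy}\le\frac C\ell e^{-|x-y|/\ell},\qquad|R_{x+1,y}-R_{xy}|\le\frac C\ell R_{xy}.
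\end{equation}
Thus $\mathcal Q:=E\cdot RE$ satisfies $c\,\mathcal N_\ell\le\ell\mathcal Q\le C\mathcal N_\ell$.

Call a family $(f_x)$ \emph{local} if $|f_x|\le C\sum_{|y-x|\le2}E_y$. The families of Section \ref{sec:fd}, except for the linear one $D$, are local. If $f$ and $g$ are local, summation by parts and \eqref{R} give
\begin{equation}\label{sbp}
|\nabla f\cdot Rg|\le C\mathcal Q/\ell .
\end{equation}

Let $\Pi$ be the matrix with all entries $1/(n+1)$, and let
\[
\Gamma=\sum_{j=1}^n\frac{\eta}{\la_j(\eta+\la_j)}\,\psi_j\otimes\psi_j .
\]
Then $-\Gamma\Delta_N=R-\Pi$ and $|\Gamma_{xy}|\le Cn^{-1}\sum_{j\ge1}\la_j^{-1}\le Cn$. Moreover, for $f\in\R^n$,
\begin{equation}\label{Gq}
\nabla f\cdot\Gamma\nabla f=\sum_{j=1}^n\frac{\eta}{\eta+\la_j}\tilde f_j^2\le\frac Cn\sum_{j=1}^n\frac\eta{\eta+\la_j}\,|f|_1^2\le\frac C\ell|f|_1^2 .
\end{equation}

Consider the quartic functional
\[
\mathcal M=2\ga\,\hat E\cdot\Gamma\hat E-\tfrac13\hat E\cdot R\Psi,\qquad|\mathcal M|\le Cn|X|^4 .
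\]
We compute $\cL\mathcal M$ from $\cL(fg)=f\cL g+g\cL f+\ga\sum_x\mathsf d_xf\,\mathsf d_xg$. The energies $E_y$ are not changed by a flip, so $\mathsf d_x\hat E=\frac1{4\ga}\nabla\mathsf d_xK$. Also
\[
|\mathsf d_xK|_1+|\mathsf d_x\Psi|_1\le C\sum_{|a-2x|\le2}X_a^2 .
\]
By \eqref{R} and \eqref{Gq}, the terms with two increments therefore add up to $O(|X|_4^4/\ell)$. The other terms are given by \eqref{fd1} and \eqref{fd2}. Those containing the boundary term $p_0^2$ are $O(n|X|^2p_0^2)$. The expressions $\hat E\cdot R\nabla\kappa$ and $\Delta_N\cU\cdot R\Psi$ are $O(\mathcal Q/\ell)$ by \eqref{sbp}. Hence
\[
\cL\mathcal M=-\hat E\cdot R\big(\cU+\tfrac13\zeta\big)+\hat E\cdot\Pi\,\cU+O\Big(\frac{\mathcal Q+|X|_4^4}\ell+n|X|^2p_0^2\Big).
\]
By \eqref{sbp} we may replace $\hat E$ by $E$ in the first term. Since $E_x\ge0$ and $R_{xy}\ge0$, inequality \eqref{coer} gives
\[
\cL\mathcal M\le-\Big(\frac23-\frac C\ell\Big)\mathcal Q+\frac C\ell|X|_4^4+\frac Cn|X|^4+Cn|X|^2p_0^2 .
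\]
Take expectations and integrate over $[0,\infty)$, using \eqref{contr} and \eqref{decay}. For all sufficiently large $\ell$ we get
\[
\int_0^\infty\E\,\mathcal N_\ell\le C_1\int_0^\infty\E|X|_4^4+C\ell n|v|^4,
\]
with $C_1$ independent of $\ell$. Apply Lemma \ref{lm-disp} with $\varepsilon=1/(2C_1)$, and fix $\ell$ large enough for both inequalities. As the integrals are finite, this proves the theorem for $n\ge\ell$. For $n<\ell$ it follows from \eqref{decay}.
\end{proof}

\section{Energy bounds for the forced chain}\label{sec:full}

From now on $X(t)$ is again the solution of \eqref{dyn}.

\begin{theorem}[Energy bounds]\label{th-mom}
For all $t\ge0$, all $a$ and every window $I$,
\begin{gather}
\E|X(t)|^4\le Cn^2\La^2,\label{m1}\\
\E X_a^2(t)\le C\La\Big(1+\frac n{\sqrt{1+t}}\Big),\label{m2}\\
\int_I\E|X(t)|_4^4\,\dd t\le Cn^3\La^2.\label{m3}
\end{gather}
\end{theorem}

\begin{proof}
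We claim that $X=\bar X+Y+Z$, where
\begin{gather*}
Z(t)=\sqrt{4\ga T_-}\int_0^t\Phi(t,s)\be_0\,\dd w(s),\\
Y(t)=-2\sum_{x=1}^n\int_0^t\bar p_x(s)\Phi(t,s)\be_{2x}\,\dd\tilde N_x(s).
\end{gather*}
The first integral is a Wiener integral given the flips, and the second is a pathwise Stieltjes integral. Indeed, between flips $X-\bar X-Z$ follows the homogeneous equation with the source $2\ga\sum_{x\ge1}\bar p_x\be_{2x}$. At a flip of $p_x$ it is flipped and then shifted by $-2\bar p_x\be_{2x}$. We prove the three bounds for each of $\bar X$, $Z$ and $Y$.

For $\bar X$, \eqref{m1} and \eqref{m2} follow from Proposition \ref{pr-av}(i). The same is true of \eqref{m3} for $X^\st$ and $X^\per$. For $X^\tr(t)=\E\,\Phi(t,0)X^\tr(0)$, use Jensen's inequality and Theorem \ref{th-4}.

Given the flips, $Z(t)$ is a centered Gaussian vector. Since $\partial_s(\Phi\Phi^T)=4\ga\,\Phi\be_0\otimes\Phi\be_0$, its covariance is $T_-({\rm Id}-\Phi(t,0)\Phi(t,0)^T)\le T_-{\rm Id}$. Hence $\E Z_a^4\le3T_-^2$, which implies the three bounds.

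Fix $t$ and reverse time on $[0,t]$. The Poisson processes remain Poisson, and the integrand of $Y(t)$ becomes predictable, because $\Phi(t,s)$ depends only on the flips in $(s,t]$. So we may apply the isometry and the martingale inequality \eqref{bdg} to $Y(t)$. By \eqref{bdg}, Minkowski's inequality, \eqref{decay} and \eqref{pbar},
\[
\big\||Y(t)|^2\big\|_2\le C\int_0^t|\bar p(s)|^2e^{-c(t-s)/n^2}\dd s+C\Big(\int_0^t|\bar p(s)|^4e^{-c(t-s)/n^2}\dd s\Big)^{1/2}\le Cn\La .
\]
By \eqref{hk},
\[
\E Y_a^2(t)\le C\int_0^t\big(|p^\tr(s)|^2+n^{-1}\big)\hh(t-s)\dd s .
\]
Use the integral bound of Proposition \ref{pr-av}(ii) for $s\le t/2$, and its pointwise bound for $s\ge t/2$. This gives \eqref{m2} for $Y$.

Finally, Theorem \ref{th-4}, the Markov property and \eqref{decay} show that
\[
\int_{I\cap[s,\infty)}\E|\Phi(t,s)\be_{2x}|_4^4\,\dd t\le\Upsilon(s):=Cn\,e^{-c\,{\rm dist}(s,I)/n^2}.
\]
Apply \eqref{bdg} to each $Y_a(t)$, and then Minkowski's inequality in the space $L^2$ of the variables $a$, $t\in I$ and the noise. By \eqref{pbar},
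\[
\Big(\int_I\E|Y|_4^4\Big)^{1/2}\le C\int_0^\infty|\bar p|^2\Upsilon^{1/2}+C\Big(\int_0^\infty|\bar p|^4\Upsilon\Big)^{1/2}\le Cn^{3/2}\La .\qedhere
\]
\end{proof}

We also need to control the fluctuations of the positions.

\begin{lemma}\label{lm-q}
On every window $I$ there is an adapted process $q=(q_0,\dots,q_n)$ with $\dot q=p'$ and $\nabla^\star q=r'$, such that for $\sigma\in I$
\[
\max_x\E q_x^2(\sigma)\le Cn\La,\qquad\E|q(\sigma)|^4\le Cn^4\La^2 .
\]
Consequently, for all $\sigma\ge0$ and $f\in\R^n$,
\begin{equation}\label{lin}
\|f\cdot r'(\sigma)\|_2\le C\sqrt{n\La}\,|\nabla f|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G_y(\sigma)=\sum_{j\ge1}k_j(\sigma)\psi_j(y)\psi_j\in\R^{n+1}$, with $k_j$ as in Appendix \ref{app:f}. With $I=[n^2s,n^2t]$, set $q_x=q_x^\perp+q^0$, where
\[
q^\perp(\sigma)=\sum_y\int_0^\sigma G_y(\sigma-\sigma')\dd m_y(\sigma'),\qquad q^0(\sigma)=\frac1{n+1}\int_{n^2s}^\sigma\sum_yp_y' .
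\]
By \eqref{sde} and \eqref{mode}, $\dot q=p'$ and $\nabla^\star q=r'$. By \eqref{kb} and \eqref{sumh}, $\sum_y(G_y)_x^2=|G_x|^2\le C\hh$. Hence \eqref{m2} and \eqref{hh} give
\[
\E q_x^\perp(\sigma)^2\le C\La\int_0^\sigma\hh(\sigma-\sigma')\Big(1+\frac n{\sqrt{1+\sigma'}}\Big)\dd\sigma'\le Cn\La .
\]
Similarly, \eqref{bdg} and \eqref{m1} give
\[
\big\||q^\perp|^2\big\|_2\le Cn\La\Big(\int_0^\infty\hh+\Big(\int_0^\infty\hh^2\Big)^{1/2}\Big)\le Cn^2\La .
\]
Summing the equations for the momenta shows that $2\ga(n+1)q^0(\sigma)$ is the increment of $\sum_y(m_y-p_y')$ over $[n^2s,\sigma]$. So $\|q^0\|_4^2\le Cn\La$, by \eqref{bdg} and \eqref{m1}. Finally, \eqref{lin} follows from $f\cdot r'=-\nabla f\cdot q$.
\end{proof}

\section{Stretch and work: Proof of Theorem \ref{th-r}}\label{sec:work}

The mean of $\xi_n^r(t,f)$ differs from $\langle\iota\bar r(n^2t),f\rangle$ by at most $C\|f\|_{C^1}\sqrt\La/n$. So \eqref{res-r} follows from Proposition \ref{pr-av}(iii) and \eqref{lin}. To prove \eqref{res-w}, let $I=[n^2s,n^2t]$ and write
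\[
W_n(t)-W_n(s)=\frac{\bar F}n\int_Ip_n+\frac1{n^{3/2}}\int_I\tilde\cF p_n .
\]

\subsection{Mechanical work}
By Lemma \ref{lm-q}, $n^{-1}\int_Ip_n'=n^{-1}[q_n]_I$ has norm at most $C\sqrt{\La/n}$. The equations for the averages give
\[
(n+1)\int_I\bar p_n=\Big[\sum_xx\bar r_x-\frac1{2\ga}\sum_x\bar p_x\Big]_I+\frac1{2\ga}\int_I\cF_n .
\]
Divide by $n(n+1)$ and apply Proposition \ref{pr-av}, with $f(u)=u$ in (iii). We get
\begin{equation}\label{wm}
\Big\|\frac1n\int_Ip_n-\langle\sr(t)-\sr(s),u\rangle-\frac{\bar F}{2\ga}(t-s)\Big\|_2\le C\sqrt{\La/n}.
\end{equation}

\subsection{Thermal work}
The process $\Xi=X-X^\st-X^\per$ solves \eqref{sde} without the force. Hence
\[
\int_Ie^{i\nu\sigma}\Xi\,\dd\sigma=(A-i\nu)^{-1}\Big(\sum_x\be_{2x}\int_Ie^{i\nu\sigma}\dd m_x-[e^{i\nu\sigma}\Xi]_I\Big).
\]
By \eqref{m2}, $\int_I\E p_x^2\le Cn^2\La$ for each $x$. With \eqref{res} and \eqref{m1}, this shows that the last coordinate of the right side has norm at most $Cn\sqrt\La$, uniformly in $\nu$. So $\Xi$ contributes at most $C\sqrt{\La/n}$ to $n^{-3/2}\int_I\tilde\cF p_n$. The contribution of $p_n^\st$ is $O(n^{-1/2})$.

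The function $\sqrt n\,\tilde\cF p_n^\per$ is periodic and bounded by $C$. So $p_n^\per$ contributes $(t-s)\mathbb W_n+O(n^{-2})$, where $\mathbb W_n$ is its mean over a period:
\[
\mathbb W_n=2\sum_{\nu>0}|\hat\cF_\nu|^2\,{\rm Re}\big(i\nu\,(z_\nu-\Delta_N)^{-1}_{nn}\big),\qquad z_\nu=-\nu^2+2i\ga\nu .
\]
Write $z_\nu=2\cosh\beta-2$ with ${\rm Re}\,\beta>0$. By \eqref{green},
\[
2(z_\nu-\Delta_N)^{-1}_{nn}=\coth(\beta/2)\coth((n+1)\beta)-1 .
\]
We have $\inf_\nu{\rm Re}\,\beta>0$ and $e^{{\rm Re}\,\beta}\ge c\nu^2$. Replacing the second $\coth$ by $1$ therefore changes $\mathbb W_n$ by $O(e^{-cn})$. Next, $(i\coth(\beta/2))^2=-1-4/z_\nu$ is the number under the root in \eqref{WQ}. The real part of $i\coth(\beta/2)$ is nonnegative, since ${\rm Re}\,(i\nu/(z_\nu+\la))>0$ for all real $\la$. Thus $\mathbb W_n=\mathbb W^Q+O(e^{-cn})$. Together with \eqref{wm} and \eqref{W}, this proves \eqref{res-w}.\qed

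\section{The macroscopic energy equation: Proof of Theorem \ref{th-e}}\label{sec:energy}

Fix a window $I=[n^2s,n^2t]$ and put $\avg f=n^{-3}\int_If$. For random variables, we write $\xi\approx\xi'$ if $\|\xi-\xi'\|_2\le C\La n^{-1/2}$. By \eqref{m3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{negl}
\avg f\approx0\qquad\text{whenever}\quad|f|\le C\big(1+|X|_\infty^2+n^{-1}|X|^2\big),
\end{equation}
because the last expression is at most $C(1+|X|_4^2)$.

\subsection{Local equilibrium and equipartition}

\begin{proposition}\label{pr-eq}
Let $\|g\|_{C^2}\le1$ and $g_x=g(x/n)$. Then
\begin{equation}\label{eq12}
\avg{g\cdot\zeta}\approx0,\qquad\avg{g\cdot(\rho-p^2)}\approx\int_s^t\langle\sr^2(\sigma),g\rangle\dd\sigma .
\end{equation}
Consequently,
\begin{equation}\label{eqU}
\avg{g\cdot\cU}\approx\int_s^t\Big(\xi_n^e(\sigma,g)+\frac12\langle\sr^2(\sigma),g\rangle\Big)\dd\sigma .
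\end{equation}
\end{proposition}

\begin{proof}
By \eqref{gen}, \eqref{fd2} and a summation by parts, $\mathcal G_\sigma(g\cdot\Psi)-g\cdot\zeta$ satisfies the bound in \eqref{negl}. By \eqref{m1}, $\|g\cdot\Psi\|_2\le Cn\La$. The bracket of the martingale part of $g\cdot\Psi$ grows at rate at most $C(1+|X|_4^4)$. By \eqref{m3}, its increment over $I$ has norm at most $Cn^{3/2}\La$. Dynkin's formula gives the first relation in \eqref{eq12}.

For the second, let $\hat g_x=\frac12(g_{x-1}+g_x)$ and define $\rho'$ as $\rho$, with $r'$ in place of $r$. Then
\begin{equation}\label{split}
g\cdot(\rho-p^2)=\hat g\cdot\bar r^2+2(\hat g\bar r)\cdot r'-g\cdot(\bar p^2+2\bar pp')+g\cdot(\rho'-p'^2),
\end{equation}
where products of vectors without a dot are taken coordinatewise. We treat the four terms in turn.

By Proposition \ref{pr-av}(iii), $\avg{\hat g\cdot\bar r^2}=\int_s^t\langle\sr^2,g\rangle+O(\La/n)$. Next,
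\[
|\nabla(\hat g\bar r)|_1\le C|\nabla\bar r|_1\le C\big(1+\sqrt n\,|\nabla r^\tr|\big),
\]
and the integral of this over $I$ is at most $Cn^2\sqrt\La$ by Proposition \ref{pr-av}(ii). So \eqref{lin} gives $\avg{(\hat g\bar r)\cdot r'}\approx0$. By \eqref{pbar} and \eqref{m1}, the integral over $I$ of the third term has norm at most $Cn^2\La$, which is negligible.

For the last term let $q$ be as in Lemma \ref{lm-q}. Since $\nabla r'=\Delta_Nq$ and $q\,\Delta_Nq=\frac12\Delta_N(q^2)-\rho'$, we have the virial identity
\[
\dd(p_x'q_x+\ga q_x^2)=\big(p_x'^2-\rho_x'+\tfrac12\Delta_N(q^2)_x\big)\dd\sigma+q_x\dd m_x .
\]
Therefore
\[
\int_Ig\cdot(\rho'-p'^2)=-\big[g\cdot(p'q+\ga q^2)\big]_I+\frac12\int_I\Delta_Ng\cdot q^2+\sum_x\int_Ig_xq_x\dd m_x .
\]
By Lemma \ref{lm-q} and \eqref{m1}, the first term has norm at most $Cn^2\La$. For the second, use $|\Delta_Ng|_1\le C/n$ and $|q|_\infty^2\le n^{-1}|q|^2+2|q||r'|$. The last expression has norm at most $Cn^{3/2}\La$, so the second term has norm at most $Cn^{5/2}\La$. The martingale has second moment at most
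\[
C\int_I\E\big[|q|^2(1+|p|^2)\big]\le Cn^5\La^2 .
\]
Hence $\avg{g\cdot(\rho'-p'^2)}\approx0$, and \eqref{eq12} is proved.

Relation \eqref{eqU} follows from \eqref{UE} and \eqref{eq12}. The sites $0$ and $n$, and the difference $g\cdot(E-\mathcal E)$, are covered by \eqref{negl}.
\end{proof}

\subsection{Limit of the energy functional}
Let $\varphi(0)=\varphi'(1)=0$ and $\|\varphi\|_{C^4}\le1$. Put $g=\varphi''$ and
\[
\varphi_x=\varphi\Big(\frac xn\Big)+\frac{\varphi'(0)}{8\ga^2n},\qquad Q=\sum_x\varphi_x\hat E_x=\sum_x\varphi_xE_x-\frac1{4\ga}\sum_{x=1}^n(\nabla^\star\varphi_x)K_x .
\]
Then $|n^{-1}Q(n^2\sigma)-\xi_n^e(\sigma,\varphi)|\le Cn^{-2}|X(n^2\sigma)|^2\approx0$. By \eqref{gen} and \eqref{fd1},
\[
\mathcal G_\sigma Q=\frac1{4\ga}\sum_x(\Delta_N\varphi_x)\,\cU_x+2\ga\varphi_0(T_--p_0^2)+\varphi_n\cF_np_n-\frac{\nabla^\star\varphi_n}{4\ga}\cF_nr_n .
\]
We have $\Delta_N\varphi_x=n^{-2}g_x+O(n^{-3})$ for $0<x<n$. At the ends, $\Delta_N\varphi_0=\varphi'(0)/n+O(n^{-2})$ and $\Delta_N\varphi_n=-\nabla^\star\varphi_n=O(n^{-2})$. Since $\cU_0=p_0^2$, the shift in $\varphi_x$ makes the two terms of order $p_0^2/n$ cancel. Thus
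\[
n^2\mathcal G_\sigma Q=\frac1{4\ga}g\cdot\cU+\frac{nT_-\varphi'(0)}{4\ga}+n^2\varphi_n\cF_np_n+O\big(1+|X|_\infty^2+n^{-1}|X|^2\big).
\]

Both $\nabla^\star\varphi$ and $\varphi_0$ are $O(1/n)$, and the $E_x$ are not changed by flips. So the bracket of the martingale part of $Q$ grows at rate at most $Cn^{-2}(1+|X|_4^4)$. By \eqref{m3}, the increment over $I$ of the martingale part of $Q/n$ is $\approx0$. Dynkin's formula and \eqref{negl} now give
\[
\xi_n^e(t,\varphi)-\xi_n^e(s,\varphi)\approx\frac1{4\ga}\avg{g\cdot\cU}+\frac{T_-\varphi'(0)}{4\ga}(t-s)+\varphi_n\big(W_n(t)-W_n(s)\big).
\]
We insert \eqref{eqU} and \eqref{res-w}, noting that $\varphi_n=\varphi(1)+O(1/n)$ and $|\sW(t)-\sW(s)|\le C\sqrt\La$. Then we subtract \eqref{weak}. With $y(t,\varphi)=\xi_n^e(t,\varphi)-\langle\se(t),\varphi\rangle$, the outcome is that
\[
\mathcal R(t):=y(t,\varphi)-\frac1{4\ga}\int_0^ty(\sigma,\varphi'')\dd\sigma
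\]
satisfies $\mathcal R(t)\approx\mathcal R(s)$ on every window. Also $\mathcal R(0)=0$, by the choice of the macroscopic initial data. By linearity in $\varphi$, and by adding up windows,
\begin{equation}\label{Rb}
\|\mathcal R(t)-\mathcal R(s)\|_2\le C\|\varphi\|_{C^4}(1+t-s)\La n^{-1/2},\qquad0\le s\le t .
\end{equation}

Take $\varphi=\chi_k$. Then $y(t,\chi_k)+\mu_k\int_0^ty(\sigma,\chi_k)\dd\sigma=\mathcal R(t)$, so
\[
y(t,\chi_k)=e^{-\mu_kt}\mathcal R(t)+\mu_k\int_0^te^{-\mu_k(t-s)}\big(\mathcal R(t)-\mathcal R(s)\big)\dd s .
\]
As $\mu_k\ge\mu_0>0$, \eqref{Rb} yields $\|y(t,\chi_k)\|_2\le C(k+1)^4\La n^{-1/2}$ for all $t\ge0$. Multiplying by $(k+1)^{-6}$ and summing over $k$ proves Theorem \ref{th-e}.\qed

\section{Proof of the consequences}\label{sec:cons}

When $X(0)$ is random, we apply the previous results conditionally on $X(0)$. We use two observations.

First, suppose that macroscopic initial data converge, weakly in $L^2$ for the stretch and weakly as measures for the energy. Then the stretches converge in $L^2[0,1]$ for each $t>0$, and stay bounded there. By \eqref{W} and \eqref{duh}, after an integration by parts in $\dd\sW$, the quantities $\sW(t)$ and $\langle\se(t),\chi_k\rangle$ converge as well.

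Second, for $t>0$, \eqref{m2} gives
\begin{equation}\label{ui}
\E\big[|\xi_n^e(t,f)|\,\big|\,X(0)\big]\le C\La(1+t^{-1/2})\,\frac1n\sum_{x=0}^n|f(x/n)| .
\end{equation}
Since $\se(t)$ is bounded and the $\chi_k$ span a dense subspace of $L^1[0,1]$, convergence of the energy extends from the $\chi_k$ to all continuous test functions. This applies to convergence in probability when $\La$ is tight, and to convergence of expectations when $\E\La$ is bounded.

\subsection{Proof of Corollary \ref{co-lln}}
The hypothesis with $f=1$ shows that $\La$ is tight, and hence so is $\|\sr_0^{(n)}\|_{L^2}$. By the first observation, $\langle\sr^{(n)}(t),f\rangle$, $\sW^{(n)}(t)$ and $\langle\se^{(n)}(t),\chi_k\rangle$ converge in probability to the corresponding quantities for $(\sr_0,\se_0)$. Now apply Theorems \ref{th-r} and \ref{th-e}. The passage to continuous $f$ follows from \eqref{m1} for the stretch, and from \eqref{ui} for the energy.\qed

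\subsection{Proof of Theorem \ref{th-mean}}
The hypothesis with $f=1$ gives $\sup_n\E\La<\infty$. So $\E\sr_0^{(n)}\to\sr_0$ weakly in $L^2$. The bound $\|y(t,\chi_k)\|_2\le C(k+1)^4\La n^{-1/2}$ of Section \ref{sec:energy} is linear in $\La$, and can be averaged over $X(0)$. Formula \eqref{duh} is affine in the data, except for the term $\sr^2$. Hence, with $v_n(s,u)=\Var\sr^{(n)}(s,u)$,
\begin{equation}\label{defect}
\E\xi_n^e(t,\chi_k)=\langle\se(t),\chi_k\rangle-\frac{\mu_k}2\int_0^te^{-\mu_k(t-s)}\langle v_n(s),\chi_k\rangle\dd s+o(1).
\end{equation}

Let $\sigma_n(f)=\Var\langle\sr_0^{(n)},f\rangle$, so that $\sqrt{\sigma_n}$ is a seminorm bounded by $C\|f\|_{L^2}$. The expression in \eqref{dec} is $n^{-1}\sum_x\sigma_n(1_{[0,x/n]})$, and the functions $u\mapsto\sigma_n(1_{[0,u]})$ are equicontinuous. Therefore (a) holds if and only if $\sigma_n(f)\to0$ for all $f\in L^2$. This is in turn equivalent to $\sigma_n(s_j)\to0$ for all $j$, where $s_j(u)=\sqrt2\sin(\pi ju)$.

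We have $\langle v_n(s),1\rangle=\sum_j\sigma_n(s_j)e^{-\pi^2j^2s/\ga}$ and $\sum_j\sigma_n(s_j)\le C$. So under (a) the integral in \eqref{defect} tends to zero, and (b) follows by \eqref{ui}. Clearly (b) implies (c).

Assume (c). Since $\chi_0>0$ on $(0,1]$, \eqref{defect} gives $\int_0^t\langle v_n(s),\chi_0\rangle\dd s\to0$. By the Cauchy--Schwarz inequality,
\[
\sigma_n(s_j)e^{-\pi^2j^2s/\ga}=\Var\langle\sr^{(n)}(s),s_j\rangle\le\langle v_n(s),\chi_0\rangle\int_0^1\frac{s_j^2}{\chi_0}\,\dd u ,
\]
and the last integral is finite. Thus $\sigma_n(s_j)\to0$ for all $j$, which is (a).\qed

\subsection{Proof of Corollary \ref{co-ss}}
Two solutions driven by the same noise differ by $\Phi(t,0)$ applied to the difference of their initial data. By \eqref{decay}, a power of the period map is a strict contraction for the quadratic Wasserstein distance. This gives a unique periodic state, which attracts the solution started from $X(0)=0$. For that solution $\La=1$, and $\|\se^{(n)}(t)-\se_{\rm ss}\|_*\to0$ as $t\to\infty$, by \eqref{duh}. Let $t\to\infty$ in Theorem \ref{th-e}, keeping $n^2t$ fixed modulo $\theta$, and apply Fatou's lemma.\qed

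\subsection{Proof of Proposition \ref{pr-opt}}
Let $X(0)$ have the law $\nu_{T_-}$, which is invariant when $\cF_n\equiv0$. At every time, $\xi_n^e(\cdot,\chi_0)$ then has standard deviation $(T_-+o(1))n^{-1/2}$. By \eqref{duh},
\[
\langle\se^{(n)}(t),\chi_0\rangle=e^{-\mu_0t}\xi_n^e(0,\chi_0)+{\rm const}+O\big(\|\sr_0^{(n)}\|_{-1}^2\big).
\]
Each $\langle\sr_0^{(n)},s_j\rangle$ is a centered Gaussian variable of variance at most $T_-/n$, so the last term has norm $O(1/n)$. By the triangle inequality, $\xi_n^e(t,\chi_0)-\langle\se^{(n)}(t),\chi_0\rangle$ has standard deviation at least $((1-e^{-\mu_0t})T_--o(1))n^{-1/2}$. Since $\E\La^2$ is bounded, the claim follows by conditioning on $X(0)$.\qed

\appendix
\section{Fourier modes and a martingale inequality}

\subsection{Orthonormal bases}\label{app:f}
As in \cite{KOS24}, we use the orthonormal bases $(\psi_j)_{j=0}^n$ of $\R^{n+1}$ and $(\phi_j)_{j=1}^n$ of $\R^n$ given by
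\[
\psi_j(x)=\sqrt{\frac{2-\delta_{j,0}}{n+1}}\cos\frac{\pi j(2x+1)}{2(n+1)},\qquad\phi_j(x)=\sqrt{\frac2{n+1}}\sin\frac{\pi jx}{n+1}.
\]
A tilde denotes the coefficients in these bases. With $\la_j=4\sin^2\frac{\pi j}{2(n+1)}\asymp j^2/n^2$, we have $\nabla\phi_j=\la_j^{1/2}\psi_j$ and $\nabla^\star\psi_j=-\la_j^{1/2}\phi_j$.

Let $k_j$ solve $k_j''+2\ga k_j'+\la_jk_j=0$ with $k_j(0)=0$ and $k_j'(0)=1$. On the mode $(\tilde r_j,\tilde p_j)$, $j\ge1$,
\begin{equation}\label{mode}
A=\begin{pmatrix}0&\la_j^{1/2}\\-\la_j^{1/2}&2\ga\end{pmatrix},\qquad
e^{-At}=\begin{pmatrix}k_j'+2\ga k_j&-\la_j^{1/2}k_j\\\la_j^{1/2}k_j&k_j'\end{pmatrix},
\end{equation}
while $A=2\ga$ on the mode $\tilde p_0$. We have
\begin{equation}\label{kb}
\begin{gathered}
|k_j(t)|\le Ce^{-c\la_jt},\qquad|k_j'(t)|\le C\big(e^{-ct}+\la_je^{-c\la_jt}\big),\\
\big|k_j'(t)+2\ga k_j(t)-e^{-\la_jt/2\ga}\big|\le C\la_je^{-c\la_jt}.
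\end{gathered}
\end{equation}
To see this, let $\la_\pm=\ga\pm\sqrt{\ga^2-\la_j}$. If $\la_j\ge\ga^2/2$, both roots have real part at least $c$, and all the functions in \eqref{kb} are $O(e^{-ct})$. Otherwise $\la_+-\la_-\ge\ga$ and $0\le\la_--\la_j/2\ga\le C\la_j^2$, and we use
\[
k_j=\frac{e^{-\la_-t}-e^{-\la_+t}}{\la_+-\la_-},\qquad k_j'=e^{-\la_+t}-\la_-k_j,\qquad k_j'+2\ga k_j=e^{-\la_-t}+\la_-k_j .
\]
Comparison with an integral gives
\begin{equation}\label{sumh}
\frac1n\sum_{j=1}^ne^{-c\la_jt}\le C\hh(t).
\end{equation}
On the mode $j\ge1$, $|\det(A+i\nu)|\ge2\ga|\nu|$, and the entries of $A+i\nu$ are $O(1+|\nu|)$. Hence, in operator norm,
\begin{equation}\label{res}
\|(A+i\nu)^{-1}\|\le C\qquad\text{for real }\nu\text{ with }|\nu|\ge2\pi/\theta .
\end{equation}
Finally, if ${\rm Re}\,\beta>0$ and $z=2\cosh\beta-2$, direct substitution shows that, for $x\le y$,
\begin{equation}\label{green}
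(z-\Delta_N)^{-1}_{xy}=\frac{\cosh(\beta(x+\frac12))\cosh(\beta(n+\frac12-y))}{\sinh\beta\,\sinh(\beta(n+1))}.
\end{equation}

\subsection{A martingale inequality}
Let $g_0,\dots,g_n$ be predictable processes with values in a Euclidean space, and let $\mathcal I_t=\int_0^tg_0\dd w+\sum_{x\ge1}\int_0^tg_x\dd\tilde N_x$. The following form of the Burkholder--Rosenthal inequality holds, with a constant depending only on $\ga$:
\begin{equation}\label{bdg}
\E|\mathcal I_t|^4\le C\,\E\Big(\int_0^t\sum_{x\ge0}|g_x|^2\Big)^2+C\,\E\int_0^t\sum_{x\ge1}|g_x|^4 .
\end{equation}
Indeed, $|y+g|^4-|y|^4-4|y|^2y\cdot g\le C(|y|^2|g|^2+|g|^4)$. After localization, It\^o's formula therefore bounds the left side by
\[
C\,\E\Big[\sup_{s\le t}|\mathcal I_s|^2\int_0^t\sum_{x\ge0}|g_x|^2\Big]+C\,\E\int_0^t\sum_{x\ge1}|g_x|^4 ,
\]
and the inequalities of Young and Doob give \eqref{bdg}.

\end{document}
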